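# Persuading an Almost-Best-Responding Receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we determine the complexity of persuading a receiver (Bob) who may play any action within $\delta$ of his best response, when the sender (Alice) plans for the worst. Quasi-polynomial approximation schemes are known for this problem and for its Stackelberg counterpart, and it has been open whether polynomial ones exist. We show that the answer depends on how precisely $\delta$ is specified.

With $m$ states, Alice can come within $\epsilon$ of her optimal value at tolerance $\delta+\eta$ in time $m^{O(\epsilon^{-2}\log(2+\epsilon/\eta))}$, up to a polynomial factor. This gives a polynomial-time approximation scheme for all $\delta$ outside a set of arbitrarily small measure. When $\eta=0$, on the other hand, the Exponential Time Hypothesis rules out every constant-factor approximation in polynomial time, and the known schemes are essentially optimal. Under standard hypotheses, each of the two factors in our exponent is necessary, the first up to a logarithm.

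**Index Terms.** Bayesian persuasion, Stackelberg games, Bounded rationality, Approximation algorithms

## I. Introduction

Models in which one party commits and the other responds are used throughout economics, security and control. In a Stackelberg game, the leader commits to a mixed strategy. In Bayesian persuasion [1], she commits to a way of disclosing information. We call her Alice, and call the responding party Bob. When there are finitely many states and actions, both problems are solved by linear programming [2], [3].

This tractability rests on two assumptions: Bob optimizes exactly, and he breaks ties in Alice's favor. Her optimal commitment typically leaves him indifferent between actions that she values very differently, so a small mistake can cost her dearly. A standard remedy is to let Bob play any action within $\delta$ of his best one, and to evaluate Alice at the worst such action. This model was studied for Stackelberg games in [4], [5] and for persuasion in [6], [7]. Other departures from the classical receiver are considered in [8], [9].

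The remedy has a computational price. Gan, Han, Wu & Xu [5] show that the robust Stackelberg problem has no fully polynomial approximation scheme unless P = NP. Yang & Zhang [7] show that robust persuasion is NP-hard. Both works give quasi-polynomial approximation schemes, in the tradition of [10], [11]. To our knowledge, it has remained open for both problems whether a fixed accuracy can be reached in polynomial time.

Massicot & Langbort [12] study an almost-Bayesian receiver with quadratic payoffs. They absorb Bob's mistakes into a worst-case value of the posterior, which makes Alice's problem an ordinary persuasion problem. Then, instead of optimizing that value, they frame it between a pessimistic and an optimistic bound. Both steps have analogues in our treatment of finite games with arbitrary payoffs. Their bounds depend on a covariance matrix, whereas ours are systems of two-way linear alternatives.

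More precisely, we search the gap between the two systems by guessing which alternative holds at a belief of maximal entropy. Enumerating the mistakes of a learner in this way was used for maximum-margin clustering in [13], and the logarithmic mistake bound goes back to Littlestone [14]. What matters here is that guesses about Alice's payoff are few even when guesses about Bob's are many. Our lower bounds rely on free games [15], which were applied to equilibria in [16], and on masking answers by a random shift, as Rubinstein did for signaling [17].

Section II presents an example in which the difficulty disappears when $\delta$ moves slightly. Section III states the general problem. Section IV gives the algorithm, and Section V the lower bounds. Section VI illustrates the algorithm in two situations where it yields an ordinary approximation scheme, and Section VII concludes. Proofs are in the appendices.

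## II. A small example

### A. A persuasion game on a graph

Fix a graph on vertices $1,\dots,m$ and an integer $k\le m$. The state is a uniformly random vertex. Let $G_j$ consist of $j$ and its neighbors. Under belief $\mu$, the expected payoffs of Bob's actions are as follows.

| Action | Bob | Alice |
|---|---|---|
| abstain | $3/4$ | $1$ |
| inspect $j$ | $(1+\mu_j)/4$ | $\mu(G_j)$ |
| accuse $j$ | $(1+\mu_j-1/k)/4$ | $0$ |

A Bob who optimizes exactly always abstains, and Alice receives $1$.

### B. When Bob is tolerant

Suppose now that Bob may play any action that loses him less than $\delta$. He may then inspect $j$ when $\mu_j>2-4\delta$, and accuse $j$ when $\mu_j-1/k>2-4\delta$.

**Lemma 1.** *At $\delta=1/2$, some belief secures Alice the payoff $1$ if and only if the graph has a clique of size $k$. At $\delta\le 1/2-1/(4m)$, she secures $1$ by revealing nothing.*

Indeed, at $\delta=1/2$ she avoids accusations exactly when all $\mu_j\le 1/k$. Inspections leave her payoff at $1$ exactly when the support of $\mu$ is a clique. At the smaller tolerances, the uniform belief allows neither inspection nor accusation.

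### C. Discussion and outline of the argument

Every action confronts Alice with an alternative: it must be harmless to her, or unattractive to Bob. The clique problem enters through the second option, which reacts to probabilities as small as $1/m$. Her own payoff matters only up to the accuracy $\epsilon$.

We show that the number of times she must guess "harmless" depends only on $\epsilon$ and $\log m$. The precision on Bob's side determines how many places there are to put these guesses, and so enters the exponent only through its logarithm.

## III. General problem of interest

### A. Review of the setup

There are $m\ge2$ states and $n$ actions. The prior $\nu$ lies in the simplex $\Delta_m$ and has full support. Action $a$ has payoff vectors $s_a\in[0,1]^m$ for Alice and $r_a\in[0,1]^m$ for Bob.

As in [1], a policy is identified with a finitely supported distribution $\tau$ of posteriors with mean $\nu$. We write $\mathcal T_\nu$ for the set of these distributions. If $\tau$ gives weight $\lambda_j$ to $\mu^j$, Alice implements it by sending message $j$ in state $i$ with probability $\lambda_j\mu^j_i/\nu_i$.

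### B. Approximate best responses

Following [5], [7], for $\delta>0$ we let

$$\Lambda_\delta(\mu)=\{a:\ r_a\cdot\mu>\max_b r_b\cdot\mu-\delta\},\qquad \hat v_\delta(\mu)=\min_{a\in\Lambda_\delta(\mu)}s_a\cdot\mu .$$

The *Robust Persuasion Program* and the *Robust Stackelberg Program* are

$$V_\delta=\sup_{\tau\in\mathcal T_\nu}\ \mathbb E_\tau[\hat v_\delta(\mu)],\tag{RP}$$

$$S_\delta=\sup_{\mu\in\Delta_m}\ \hat v_\delta(\mu).\tag{RS}$$

In (RS), the states are read as Alice's pure strategies and $\mu$ as her commitment. Both values are nonincreasing in $\delta$, and $V_\delta\le S_\delta$.

**Definition 1.** For $\epsilon\in(0,1)$ and $\eta\in[0,1]$, an *$(\epsilon,\eta)$-solution* of (RP) is a policy $\tau$ with $\mathbb E_\tau[\hat v_\delta]\ge V_{\delta+\eta}-\epsilon$. An $(\epsilon,\eta)$-solution of (RS) is a point $\mu$ with $\hat v_\delta(\mu)\ge S_{\delta+\eta}-\epsilon$.

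The solution is always evaluated against the true tolerance $\delta$. Only the benchmark is relaxed, and $\eta=0$ is the usual notion of approximation. All data are rational, and $N$ denotes their total encoding length.

## IV. Approximating Alice's program

### A. Rewriting the program

For an action $b$, which we call the *anchor*, and a level $t$, define

$$\mathcal C(b,t,\delta)=\big\{\mu\in\Delta_m:\ \text{for all }a,\ \ s_a\cdot\mu\ge t\ \text{ or }\ (r_b-r_a)\cdot\mu\ge\delta\big\}.$$

**Lemma 2.** *We have $\hat v_\delta(\mu)\ge t$ if and only if $\mu\in\mathcal C(b,t,\delta)$ for some $b$.*

Once the anchor is chosen, each action therefore leaves only two options.

### B. The framing systems

Fix $\gamma\in(0,1]$. We call $\mathcal C(b,t,\delta+\eta)$ the *pessimistic system*, and the larger set $\mathcal C(b,t-\gamma,\delta)$ the *optimistic system*. Given a polytope $K\subset\Delta_m$, we want either a point of $K$ in the optimistic system or a proof that $K$ misses the pessimistic one.

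Let $H(\mu)=-\sum_i\mu_i\ln\mu_i$, and set

$$\bar\eta=\max(\eta,1/n),\qquad \zeta=\min(\gamma^2/2,\ \bar\eta^2/8).$$

The procedure Search$(K)$ is the following.

1. If $K$ is empty, fail.
2. Compute $\mu\in K$ with $H(\mu)\ge\max_K H-\zeta$. If $\mu\in\mathcal C(b,t-\gamma,\delta)$, return $\mu$.
3. Otherwise, choose $a$ with $s_a\cdot\mu<t-\gamma$ and $(r_b-r_a)\cdot\mu<\delta$. Run Search on both
$$K'=\{\mu'\in K:\ s_a\cdot\mu'\ge t\},\qquad K''=\{\mu'\in K:\ (r_b-r_a)\cdot\mu'\ge\delta+\eta\}.$$
Return any point found, and fail if both calls fail.

**Proposition 1.** *Search$(K)$ returns a point of $K\cap\mathcal C(b,t-\gamma,\delta)$, or fails. If it fails, then $K\cap\mathcal C(b,t,\delta+\eta)$ is empty. Its running time is $m^{O(\gamma^{-2}\log(2+\gamma/\bar\eta))}$ times a polynomial in the encoding length of its input.*

### C. From beliefs to policies

Program (RS) is solved by running Search$(\Delta_m)$ for every anchor and a grid of levels. In (RP), the posteriors must also average to the prior. We dualize this constraint with a price vector $p$. Since Search respects the constraints of $K$ exactly, it can look for a valuable belief of low price, however large the entries of $p$ are. This is the separation routine that the dual program requires.

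**Theorem 1.** *An $(\epsilon,\eta)$-solution of (RP), with at most $m$ messages, and an $(\epsilon,\eta)$-solution of (RS) can be computed deterministically in time*

$$m^{O\left(\epsilon^{-2}\log(2+\epsilon/\bar\eta)\right)}\,\mathrm{poly}(N).$$

At $\eta=\epsilon$, the running time is $m^{O(\epsilon^{-2})}\mathrm{poly}(N)$. At $\eta=0$, we recover quasi-polynomial schemes like those of [5], [7].

## V. Analysis of the running time

We now show that Theorem 1 leaves little room for improvement. We use two hypotheses on 3-CNF formulas with $q$ variables.

The Exponential Time Hypothesis (ETH) states that satisfiability cannot be decided in time $O(2^{c_0q})$, for some $c_0>0$. It implies the same bound, with another constant, in terms of the number of clauses [18].

Gap-ETH [19], [20] states that the following holds for some $c_0,\theta_0,d>0$. Among formulas in which each variable occurs in at most $d$ clauses, no algorithm running in time $O(2^{c_0q})$ distinguishes satisfiable ones from those in which every assignment violates a fraction $\theta_0$ of the clauses.

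Throughout this section, $\delta\in(0,1)$ is any fixed rational, and constants may depend on it.

### A. Exact tolerance

**Theorem 2.** *Assume ETH, and fix $\epsilon\in(0,1/2)$ and $\beta\in(0,1)$. No algorithm running in time $N^{O((\log N)^{1-\beta})}$ distinguishes games with $V_\delta\ge1-\epsilon$ from games with $S_\delta\le\epsilon$.*

Since $V_\delta\le S_\delta$, neither program has a polynomial-time approximation scheme, or even a constant-factor approximation.

### B. The two factors in the exponent

**Theorem 3.** *Assume Gap-ETH. There are $\epsilon_0,\eta_0,c>0$ such that the following holds for both programs. For each fixed $\eta\in(0,\eta_0]$, an $(\epsilon_0,\eta)$-solution cannot be computed in time $O(N^{c\log(1/\eta)})$. An $(\epsilon_0,0)$-solution cannot be computed in time $O(N^{c\log N})$.*

**Theorem 4.** *Assume ETH. There are $\epsilon_1,c>0$ such that, for each fixed $\epsilon\in(0,\epsilon_1]$ and for both programs, an $(\epsilon,\epsilon)$-solution cannot be computed in time $O(N^{c\epsilon^{-2}/\log(1/\epsilon)})$.*

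At accuracy $\epsilon_0$, the optimal exponent is thus of order exactly $\log(1/\eta)$.

The three proofs share one construction. It is not enough for a satisfying assignment to produce one good belief, since the prior must split into good beliefs and is chosen without knowing the assignment. We therefore shift the belief by a random key, and place part of its mass on a state that names the key.

## VI. Illustrations

### A. A typical tolerance

Lemma 1 suggests that hardness requires a finely tuned $\delta$. This is true in general, because a bounded monotone function cannot drop quickly in many places.

**Corollary 1.** *Let $\epsilon,\phi\in(0,1)$. One algorithm, running in time $m^{O(\epsilon^{-2}\log(2/\phi))}\mathrm{poly}(N)$, has the following property. For every game, it returns an $(\epsilon,0)$-solution of (RP) at every rational $\delta$ outside a set of Lebesgue measure at most $\phi$. The same holds for (RS).*

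### B. Inducible actions

It is shown in [5] that $S_\delta$ is Lipschitz in $\delta$ as long as Alice can induce every action with a margin larger than $\delta$. In that regime no tolerance needs to be excluded.

**Corollary 2.** *Let $\Delta\in(0,1]$ be given. Suppose that for each action $b$ there is a point $\mu^b\in\Delta_m$ with $(r_b-r_a)\cdot\mu^b\ge\delta+\Delta$ for all $a\ne b$. Then an $(\epsilon,0)$-solution of (RS) can be computed in time $m^{O(\epsilon^{-2}\log(2/\Delta))}\mathrm{poly}(N)$.*

## VII. Conclusion

We have settled the approximability of persuasion and commitment against an almost-best-responding receiver, under the usual exponential-time hypotheses. When $\delta$ is taken literally, quasi-polynomial time is needed for any nontrivial guarantee. When the benchmark is allowed a fixed slack in $\delta$, polynomial time suffices for any fixed accuracy, and halving the slack adds only a constant to the exponent.

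Two quantitative gaps remain. Theorem 4 misses the exponent of Theorem 1 by a factor $\log(1/\epsilon)$. Theorems 3 and 4 also treat the two factors of that exponent separately, and do not show that their product is necessary.

The algorithm uses the fact that one anchor accounts for the exclusion of all unattractive actions. If Bob instead best responds to an arbitrary belief near the posterior, as in the general model of [12], no such anchor need exist, and our analysis does not apply.

## Appendix A. The search

### A. Rewriting the program

*Proof of Lemma 2.* Let $\mu\in\mathcal C(b,t,\delta)$ and $a\in\Lambda_\delta(\mu)$. Then $(r_b-r_a)\cdot\mu<\delta$, so $s_a\cdot\mu\ge t$. Conversely, suppose $\hat v_\delta(\mu)\ge t$ and let $b$ be a best response to $\mu$. Actions in $\Lambda_\delta(\mu)$ satisfy the first alternative, and all others satisfy the second. ∎

### B. Two technical lemmas

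**Lemma 3.** *Let $K\subset\Delta_m$ be a polytope, and let $\mu\in K$ satisfy $H(\mu)\ge\max_KH-\zeta$. Then for all $\mu'\in K$,*

$$H(\mu')\le\max_KH+\zeta-\tfrac14\|\mu'-\mu\|_1^2 .$$

*Proof.* Let $\bar\mu=(\mu+\mu')/2\in K$. By Pinsker's inequality,

$$H(\bar\mu)-\tfrac12H(\mu)-\tfrac12H(\mu')=\tfrac12\mathrm{KL}(\mu\|\bar\mu)+\tfrac12\mathrm{KL}(\mu'\|\bar\mu)\ge\tfrac18\|\mu'-\mu\|_1^2 .$$

Substitute $H(\bar\mu)\le\max_KH$ and the lower bound on $H(\mu)$. ∎

**Lemma 4.** *Given a nonempty rational polytope $K\subset\Delta_m$, a rational $\mu\in K$ with $H(\mu)\ge\max_KH-\zeta$ can be found in time polynomial in $1/\zeta$ and the encoding length of $K$.*

*Proof.* Let $J=\lceil4m/\zeta\rceil$ and $\psi(x)=-x\ln x$. The tangent to $\psi$ at $y>0$ is $x\mapsto y-x(1+\ln y)$. It lies above $\psi$, and the difference is $y-x+x\ln(x/y)$. This difference is at most $1/J$ when $x\le y\le x+1/J$.

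Take the minimum of the tangents at $y=1/J,2/J,\dots,1$, with each $\ln y$ rounded to within $1/J$. The result is a rational, concave, piecewise linear function $\tilde\psi$, with $|\tilde\psi-\psi|\le2/J$ on $[0,1]$. Maximizing $\sum_i\tilde\psi(\mu_i)$ over $K$ is a linear program. Its solution loses at most $4m/J\le\zeta$ in entropy. ∎

### C. Size of the search tree

*Proof of Proposition 1.* Along a branch, no action is chosen twice in step 3, because either of its two constraints prevents it from being chosen again. The depth is thus at most $n$.

A returned point lies in the optimistic system by step 2. Every point of $K\cap\mathcal C(b,t,\delta+\eta)$ belongs to $K'$ or to $K''$. By induction from the leaves, failure implies that this intersection is empty.

We now count the nodes. If $\mu'\in K'$, then $s_a\cdot(\mu'-\mu)>\gamma$. As $s_a\in[0,1]^m$, this gives $\|\mu'-\mu\|_1>2\gamma$. By Lemma 3, passing to a nonempty $K'$ lowers the maximal entropy by at least $\gamma^2-\zeta\ge\gamma^2/2$.

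If $\mu'\in K''$, then $(r_b-r_a)\cdot(\mu'-\mu)>\eta$, so $\|\mu'-\mu\|_1>\eta$. When $\eta\ge1/n$, passing to a nonempty $K''$ lowers the maximal entropy by at least $\eta^2/8$. In all cases it does not raise it.

Entropy lies in $[0,\ln m]$. The path to a nonempty node therefore has at most $D_1$ steps of the first kind and at most $D_2$ of the second, where

$$D_1=\Big\lceil\frac{2\ln m}{\gamma^2}\Big\rceil,\qquad D_2=\begin{cases}\lfloor 8\eta^{-2}\ln m\rfloor&\text{if }\eta\ge1/n,\\ n&\text{otherwise.}\end{cases}$$

In the first case $D_2/D_1\le4\gamma^2/\bar\eta^2$, and in the second $D_2/D_1\le n\gamma^2\le\gamma/\bar\eta$. Either way, $1+D_2/D_1\le(1+2\gamma/\bar\eta)^2$.

A node is determined by the sequence of kinds of its steps. The number of nonempty nodes is thus at most

$$(D_1+1)(D_2+1)\binom{D_1+D_2}{D_1}\le(D_1+1)(D_2+1)\big(e(1+D_2/D_1)\big)^{D_1}=m^{O(\gamma^{-2}\log(2+\gamma/\bar\eta))}.$$

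Each of them has at most two children. Each node is described by the initial polytope and at most $n$ further inequalities built from the input. Since $1/\zeta=O(\gamma^{-2}+n^2)$, Lemma 4 gives the stated time. ∎

## Appendix B. The approximation schemes

Let $\gamma=1/\lceil4/\epsilon\rceil$ and $\mathcal G=\{0,\gamma,2\gamma,\dots,1\}$. A *column* is a pair $(\mu,t)$ with $\hat v_\delta(\mu)\ge t$.

### A. Pricing beliefs

**Lemma 5.** *Given a rational $p\in\mathbb R^m$, with $n|\mathcal G|$ calls to Search and one further linear program, one can do one of the following:*

1. *find a column $(\mu,t)$ with $p\cdot\mu<t$, whose encoding length is polynomial in $N$ and independent of $p$;*
2. *certify that $\hat v_{\delta+\eta}(\mu)\le p\cdot\mu+3\gamma$ for all $\mu\in\Delta_m$.*

*Proof.* For each anchor $b$ and each $t\in\mathcal G$, run Search on $K=\{\mu\in\Delta_m:\ p\cdot\mu\le t-2\gamma\}$.

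Suppose a call returns $\mu$. For each action, select one inequality in the definition of $\mathcal C(b,t-\gamma,\delta)$ that $\mu$ satisfies. The selected inequalities cut out a polytope $Q$ with $\mu\in Q\subset\mathcal C(b,t-\gamma,\delta)$. Let $\mu'$ be a vertex of $Q$ of least price. By Lemma 2, $(\mu',t-\gamma)$ is a column, and $p\cdot\mu'\le t-2\gamma$. Its encoding length is polynomial in $N$, since $p$ does not appear in the description of $Q$.

Suppose instead that all calls fail. Given $\mu$, let $t$ be the largest element of $\mathcal G$ not exceeding $\hat v_{\delta+\eta}(\mu)$. By Lemma 2, $\mu\in\mathcal C(b,t,\delta+\eta)$ for some $b$. By Proposition 1, $\mu$ lies outside the corresponding $K$. Hence $p\cdot\mu>t-2\gamma>\hat v_{\delta+\eta}(\mu)-3\gamma$. ∎

### B. The main theorem

We use the ellipsoid method in the following form [21, Ch. 6]. Suppose a polyhedron in $\mathbb R^m$ is defined by inequalities of encoding length at most $\Phi$, and is given by a separation oracle. Then one can find a point in it, or conclude that it is empty, with time and number of oracle calls polynomial in $m$ and $\Phi$. Running this method with an approximate oracle is a device from [22].

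*Proof of Theorem 1.* For (RS), run Search$(\Delta_m)$ for every $b$ and every $t\in\mathcal G$, and keep the best point returned. For any $\mu$, Lemma 2 and Proposition 1 show that the call at some anchor and some level $t>\hat v_{\delta+\eta}(\mu)-\gamma$ succeeds. It returns a point of value at least $t-\gamma$. The output is therefore worth at least $S_{\delta+\eta}-2\gamma$.

For (RP), fix $z\in\mathcal G$ and run the ellipsoid method in the variable $p$, with the following oracle. If $p\cdot\nu>z$, return the inequality $p\cdot\nu\le z$. Otherwise, apply Lemma 5. In its first case, return the inequality $p\cdot\mu\ge t$. In its second case, *accept* $p$ and stop. If the method outputs a point, submit that point to the oracle as well.

If some $p$ is accepted, averaging the certificate over any $\tau\in\mathcal T_\nu$ gives

$$V_{\delta+\eta}\le p\cdot\nu+3\gamma\le z+3\gamma.\tag{1}$$

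If no point is accepted, all answers are correct separations for the polyhedron defined by the returned inequalities. The method then halts after polynomially many calls, and that polyhedron is empty. Let $(\mu^j,t_j)$ list the columns found, together with the columns $(\mathbf 1_i,0)$, where $\mathbf 1_i$ is the point mass at state $i$. Linear programming duality gives

$$\max\Big\{\sum_j\lambda_jt_j:\ \lambda\ge0,\ \sum_j\lambda_j\mu^j=\nu\Big\}=\min\big\{p\cdot\nu:\ p\cdot\mu^j\ge t_j\text{ for all }j\big\}>z .$$

The constraint on the left forces $\sum_j\lambda_j=1$. A basic optimal solution is thus a policy with at most $m$ messages, worth more than $z$ at tolerance $\delta$.

Do this for every $z\in\mathcal G$, and return the best policy obtained, or the no-information policy if none is. If $V_{\delta+\eta}\le3\gamma$, any policy is an $(\epsilon,\eta)$-solution. Otherwise, let $z$ be the largest grid point strictly below $V_{\delta+\eta}-3\gamma$. By (1), no point is accepted for this $z$. The resulting policy is worth more than $z\ge V_{\delta+\eta}-4\gamma\ge V_{\delta+\eta}-\epsilon$. Proposition 1 gives the running time. ∎

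### C. The corollaries

*Proof of Corollary 1.* Compute an $(\epsilon/2,\eta)$-solution with $\eta=\epsilon\phi/2$. Since $V_\delta$ is nonincreasing with values in $[0,1]$,

$$\int_0^\infty(V_\delta-V_{\delta+\eta})\,\mathrm d\delta\le\eta .$$

By Markov's inequality, the integrand exceeds $\epsilon/2$ on a set of measure at most $\phi$. Outside this set, the output is an $(\epsilon,0)$-solution. The argument for $S_\delta$ is identical. ∎

*Proof of Corollary 2.* Let $\eta=\epsilon\Delta/2$. Given $\mu\in\mathcal C(b,t,\delta)$, put $\mu'=(1-\epsilon/2)\mu+(\epsilon/2)\mu^b$. If $s_a\cdot\mu\ge t$, then $s_a\cdot\mu'\ge t-\epsilon/2$. Otherwise $(r_b-r_a)\cdot\mu\ge\delta$, so $a\ne b$ and $(r_b-r_a)\cdot\mu'\ge\delta+\eta$. By Lemma 2, $S_{\delta+\eta}\ge S_\delta-\epsilon/2$. An $(\epsilon/2,\eta)$-solution therefore suffices. ∎

## Appendix C. The lower bounds

The value of an explicitly given solution can be computed in polynomial time. An $(\epsilon,\eta)$-solution of either program thus distinguishes $V_{\delta+\eta}\ge t$ from $S_\delta<t-\epsilon$. All our reductions produce a gap of this form. We set $\kappa=\min(\delta,1-\delta)/4$.

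### A. Splitting the prior

A *test system* consists of a finite set $\Omega$, a finite group $\Gamma$ acting on it, an invariant law $\nu_0$ of full support, and a list of tests $(\ell_j,f_j)\in[-1,1]^\Omega\times[0,1]^\Omega$. For a law $\rho$ on $\Omega$ and $u\ge0$, let

$$F_u(\rho)=\min\big(\{1\}\cup\{f_j\cdot\rho:\ \ell_j\cdot\rho>u\}\big).$$

We call $\rho$ *balanced* if the average of its translates $\sigma_*\rho$ over $\sigma\in\Gamma$ is $\nu_0$. We describe a vector by the linear function it defines on the simplex, so constant terms are allowed.

**Lemma 6.** *Let $\theta\in(0,1/4]$ and $u=\eta/\kappa\le1/4$. From a test system one can build in polynomial time a game such that*

$$V_{\delta+\eta}\ge(1-\theta)F_0(\rho)\ \text{ for every balanced }\rho,\qquad S_\delta\le(1-\theta+u)\sup_\rho F_{2u/\theta}(\rho).$$

*Proof.* The states are the elements of $\Gamma$, called *keys*, and those of $\Omega$. The prior spreads mass $\theta$ uniformly over the keys and equals $(1-\theta)\nu_0$ on $\Omega$. For a belief $\mu$ and a key $\sigma$, define $\mu^\sigma(\omega)=\mu(\sigma\omega)$ for $\omega\in\Omega$. The actions are the following.

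| Action | Bob | Alice |
|---|---|---|
| $b_\sigma$ | $\delta+\eta+\kappa(\mu(\sigma)-\theta)$ | $\mu(\Omega)$ |
| $z_0$ | $0$ | $0$ |
| $z_1$ | $2\kappa(\mu(\Gamma)-\theta)$ | $0$ |
| $(\sigma,j)$ | $\kappa(\mu(\sigma)-\theta+\theta\,\ell_j\cdot\mu^\sigma)$ | $f_j\cdot\mu^\sigma$ |

Bob's payoffs lie in $[-\kappa,1-\kappa]$. Adding $\kappa$ to all of them brings them into $[0,1]$ without changing his choices, and we ignore this shift.

Each $b_\sigma$ pays Bob at least $\delta-\kappa/4>2\kappa$, and the other actions pay him at most $2\kappa$. His best payoff is therefore $\delta+\eta+\kappa\xi$, where $\xi=\max_\sigma\mu(\sigma)-\theta$.

For the first inequality, draw $\sigma$ uniformly and induce the belief $\theta\mathbf 1_\sigma+(1-\theta)\sigma_*\rho$. These beliefs average to the prior because $\rho$ is balanced. At each of them $\xi=0$, so $\Lambda_{\delta+\eta}$ consists of the actions that pay Bob a positive amount. This excludes $z_0$, $z_1$, and every $(\sigma',j)$ with $\sigma'\ne\sigma$. It includes $(\sigma,j)$ exactly when $\ell_j\cdot\rho>0$, and Alice then receives $(1-\theta)f_j\cdot\rho$. The actions $b_{\sigma'}$ give her $1-\theta$. Her value is $(1-\theta)F_0(\rho)$.

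For the second inequality, fix any $\mu$. An action is in $\Lambda_\delta(\mu)$ exactly when it pays Bob more than $\kappa(u+\xi)$. If $z_0$ or $z_1$ does so, then $\hat v_\delta(\mu)=0$. Otherwise $\xi\ge-u$ and

$$2(\mu(\Gamma)-\theta)\le u+\xi\le u+\mu(\Gamma)-\theta .$$

Hence $\theta-u\le\mu(\Gamma)\le\theta+u$, and $1/2\le\mu(\Omega)\le1-\theta+u$.

Let $\sigma$ be a key of largest probability, and let $\rho=\mu^\sigma/\mu(\Omega)$. The action $b_\sigma$ belongs to $\Lambda_\delta(\mu)$. So does $(\sigma,j)$ whenever $\theta\mu(\Omega)\,\ell_j\cdot\rho>u$, and in particular whenever $\ell_j\cdot\rho>2u/\theta$. Therefore $\hat v_\delta(\mu)\le\mu(\Omega)F_{2u/\theta}(\rho)$. ∎

### B. Encoding a free game

A *free game* has finite question sets $X,Y$, answer sets $A,B$, and a payoff $W(x,\alpha;y,\beta)\in[0,1]$. Its value $\mathrm{val}$ is the largest average of $W(x,\alpha(x);y,\beta(y))$ over uniform $(x,y)\in X\times Y$, the maximum being over maps $\alpha:X\to A$ and $\beta:Y\to B$. By duplicating answers, we may take $B=\{0,1\}^L$ with $2^L\ge|A|$.

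A *packing* consists of a set $I$, a map $i:X\to I$, and maps $\pi_x:B\to A$. We require that every $\alpha:X\to A$ be of the form $x\mapsto\pi_x(\beta_{i(x)})$ for some strings $(\beta_i)_{i\in I}$. The *trivial packing* has $I=X$, with $i$ the identity and each $\pi_x$ onto.

**Lemma 7.** *Consider a free game with a packing. Let $\theta\in(0,1/4]$, and suppose that*

$$u':=\frac{2\eta}{\kappa\theta}\le\frac{\theta}{\max\{(|A|+2)|I|,\ |Y|\}}.\tag{2}$$

*One can build in polynomial time a game with $S_\delta\le\mathrm{val}+2\theta$, and with $V_{\delta+\eta}\ge1-\theta$ if $\mathrm{val}=1$.*

*Proof.* Let $\Omega=(I\sqcup Y)\times B$, and let $\Gamma=\mathbb F_2^L$ act by addition on the second coordinate. Give the block $\Omega_j=\{j\}\times B$ the weight $w_j=\theta/|I|$ if $j\in I$, and $w_j=(1-\theta)/|Y|$ if $j\in Y$. The law $\nu_0$ spreads $w_j$ uniformly over $\Omega_j$. A law is balanced exactly when it gives each block its weight.

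There are two kinds of tests.

- For each block $j$, let $\ell\cdot\rho=w_j-\rho(\Omega_j)$ and $f=0$.
- For each $(x,\alpha)\in X\times A$, let $\ell$ be the indicator of $\{(i(x),\beta):\pi_x(\beta)=\alpha\}$. Let $f$ equal $1$ on $I\times B$, and $W(x,\alpha;y,\beta)$ at $(y,\beta)\in Y\times B$.

If $\mathrm{val}=1$, encode a perfect strategy as one string $\beta_j$ per block. The law $\rho=\sum_jw_j\mathbf 1_{(j,\beta_j)}$ is balanced, and $F_0(\rho)=1$.

Now take any $\rho$. If some block has mass below $w_j-u'$, then $F_{u'}(\rho)=0$. Otherwise, by (2), each block in $I$ has mass greater than $|A|u'$. For each $x$, there is then an answer $\alpha(x)$ whose test satisfies $\ell\cdot\rho>u'$. Define

$$e_y=\min_{\beta\in B}\frac1{|X|}\sum_x\big(1-W(x,\alpha(x);y,\beta)\big)\in[0,1].$$

The average of $e_y$ over $Y$ is at least $1-\mathrm{val}$. Averaging the tests $(x,\alpha(x))$ over $x$ gives

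$$F_{u'}(\rho)\le1-\sum_y(w_y-u')e_y\le1-(1-\theta)(1-\mathrm{val})+u'|Y|\le\mathrm{val}+2\theta .$$

Finally, (2) implies $\eta/\kappa\le\theta$, so Lemma 6 applies and its factor $1-\theta+\eta/\kappa$ is at most $1$. ∎

*Proof of Theorem 2.* We use the low-soundness reduction of [15]. For each fixed $\theta>0$, it maps a 3-CNF formula with $M$ clauses to a free game in time $2^{M^{1/2+o(1)}}$. The game has value $1$ if the formula is satisfiable, and value at most $\theta$ otherwise.

Take a rational $\theta\le\epsilon/3$, and apply Lemma 7 with $\eta=0$ and the trivial packing. This gives $V_\delta\ge1-\epsilon$ in the first case and $S_\delta\le\epsilon$ in the second, with $\log N\le M^{1/2+o(1)}$. An algorithm running in time $N^{O((\log N)^{1-\beta})}$ would decide satisfiability in time $2^{o(M)}$, contradicting ETH. ∎

### C. Dependence on the slack

*Proof of Theorem 3.* Take a formula as in Gap-ETH, with $M$ clauses and no unused variable, so that $q/3\le M\le dq$. Let $k\le\sqrt q$ be a positive integer. We build a free game whose first player gives short answers.

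Partition the variables into $\lceil q/k\rceil\le2q/k$ groups of size at most $k$. These groups form $X$. An answer in $A=\{0,1\}^k$ assigns values to the variables of a group. Distribute the groups evenly among $|I|=k$ blocks, and pack the answers within a block by concatenation. This takes at most $q/k+1+k\le3q/k$ bits per block.

Say that two clauses *conflict* if some group meets both. Each clause conflicts with fewer than $3kd$ others, so a greedy coloring uses at most $3kd$ colors. Split the color classes into at most $4kd$ pieces, each of size at most $\lceil M/k\rceil$. These pieces form $Y$. An answer to a piece designates one literal in each of its clauses, using two bits per clause. Strings of length $L=\lceil4dq/k\rceil$ suffice for both players.

Set $W(x,\alpha;y,\beta)=0$ if some literal designated by $\beta$ has its variable in group $x$ and is false under $\alpha$. Set $W=1$ otherwise. A satisfying assignment gives $\mathrm{val}=1$.

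In the other case of Gap-ETH, any map $\alpha$ defines an assignment violating at least $\theta_0M$ clauses. The literal designated in a violated clause is false, which produces a losing pair $(x,y)$. Distinct clauses produce distinct pairs, because clauses in the same piece do not conflict. Thus

$$1-\mathrm{val}\ge\frac{\theta_0\,q/3}{(2q/k)(4kd)}=\frac{\theta_0}{24d}=:g .$$

We may assume that $g$ is rational. Take $\theta=g/6$. Condition (2) holds when $\eta=0$. It also holds when $\eta\le4^{-k}$ and $k$ exceeds a constant $k_0$, since its right side is then of order $2^{-k}/k$.

Lemma 7 gives $V_{\delta+\eta}\ge1-g/6$ in the first case and $S_\delta\le1-2g/3$ in the second. These are distinguished by $(\epsilon_0,\eta)$-solutions with $\epsilon_0=g/3$. For large $q$, the size $N$ and the construction time are at most $2^{Cq/k}$, where $C$ does not depend on $k$.

For fixed small $\eta$, choose $k=\lfloor\log_4(1/\eta)\rfloor$. For $\eta=0$, choose $k=\lfloor\sqrt q\rfloor$. In either case, the algorithm in the statement would take time $2^{O(cq)}$. For $c$ and $\eta_0$ small enough, this contradicts Gap-ETH. ∎

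### D. Dependence on the accuracy

*Proof of Theorem 4.* Let $\eta=\epsilon$, $\theta=1/4$ and $u=\epsilon/\kappa$. Let $\lambda$ be the power of $1/2$ with $64u<\lambda\le128u$. For small $\epsilon$ we have $\lambda\le1/2$. Put $h=\lambda^{-2}$, and let $E$ be a vector space over $\mathbb F_2$ with $h$ elements.

Take a formula with $q$ variables and three literals per clause, repetitions being allowed. Divide the variables into $\lceil q/h\rceil$ blocks, and index each block by $E$, adding dummy variables if needed. Let

$$\Omega=\Gamma=(\mathbb F_2\times E)^{\lceil q/h\rceil},$$

acting on itself by translation, with $\nu_0$ uniform. Every law on $\Omega$ is balanced.

Consider a variable $x$ with index $z\in E$, and let $(\omega_0,\omega_1)\in\mathbb F_2\times E$ be the coordinate of the state in its block. Write $\chi_x(\rho)$ for the mean of $(-1)^{\omega_0+\langle\omega_1,z\rangle}$ under $\rho$. For a negated literal, set $\chi_{\neg x}=-\chi_x$. The tests are the following.

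- For each variable $x$, let $\ell=(\chi_x+\lambda)/2$ and $f=(1+\chi_x)/2$.
- For each clause with literals $x,x',x''$, let $\ell=-(\chi_x+\chi_{x'}+\chi_{x''}+\lambda)/4$ and $f=0$.

Suppose that an assignment $\alpha$, with $+1$ for true and $-1$ for false, satisfies the formula. On each block, write $\alpha(z)=\sum_{y\in E}\hat\alpha(y)(-1)^{\langle y,z\rangle}$. By Parseval's identity, $\sum_y\hat\alpha(y)^2=1$, so $\sum_y|\hat\alpha(y)|\le\sqrt h=1/\lambda$.

Put mass $\lambda|\hat\alpha(y)|$ on $(0,y)$ if $\hat\alpha(y)\ge0$, and on $(1,y)$ otherwise. Spread the remaining mass uniformly over $\mathbb F_2\times E$. The product $\rho$ of these laws over the blocks satisfies $\chi_x(\rho)=\lambda\alpha(x)$ for all $x$. Only the tests of true variables have $\ell\cdot\rho>0$, so $F_0(\rho)\ge1/2+\lambda/2$.

Suppose instead that the formula is unsatisfiable. Let $u'=2u/\theta=8u<\lambda/8$, and assume that $F_{u'}(\rho)>1/2+\lambda/4$ for some $\rho$. The test of each variable forces either $\chi_x\le-\lambda+2u'$ or $\chi_x>\lambda/2$. In both cases $|\chi_x|>\lambda/2$.

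The assignment given by the signs of the $\chi_x$ violates some clause. The test of that clause has $\ell\cdot\rho>\lambda/8>u'$, so $F_{u'}(\rho)=0$, a contradiction. Hence $F_{u'}\le1/2+\lambda/4$ everywhere.

By Lemma 6, the gap between the two cases is at least

$$\frac34\Big(\frac12+\frac\lambda2\Big)-\Big(\frac34+u\Big)\Big(\frac12+\frac\lambda4\Big)\ge\frac{3\lambda}{16}-u>11u>\epsilon .$$

An $(\epsilon,\epsilon)$-solution therefore decides satisfiability. Since $|\Omega|=(2h)^{\lceil q/h\rceil}$ and $h=\Theta(\epsilon^{-2})$, the size and construction time are $2^{O(q\epsilon^2\log(1/\epsilon))}$ for large $q$. The algorithm in the statement would then take time $2^{O(cq)}$. For $c$ and $\epsilon_1$ small enough, this contradicts ETH. ∎
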